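\documentclass[onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Pe}{\mathsf{P}_{\mathrm{e}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
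\DeclareMathOperator{\var}{Var}

\begin{document}
\title{Support Recovery from Fourier Magnitudes:\\ Exact Thresholds in the Phase Retrieval Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a prescribed fraction of the support of a $k$-sparse vector in $\CC^p$ from noisy phaseless measurements. For Gaussian matrices and log-concave noise, Truong and Scarlett found the required number of measurements up to a constant factor, under restrictions on the sparsity or on the non-zero entries, and they raised the case of Fourier measurements as an open problem. We determine the exact constant, with a strong converse, for every growing sparsity $k=o(p)$, every noise distribution, and every limiting distribution of the non-zero magnitudes. We prove that the same threshold holds for rows of the discrete Fourier matrix, without masks, when the support is sought up to translation and reflection. For Gaussian noise of growing variance the threshold has a closed form, which also covers the complete Fourier matrix. The main tool is a decoupling theorem for trigonometric sums on a sparse random set that holds for all well-spread coefficient vectors simultaneously.
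\end{abstract}

\section{Introduction}

In phase retrieval, a signal $\beta\in\CC^p$ is observed through intensities $Y=|\ip{X}{\beta}|^2+Z$, where $X$ is a known vector and $Z$ is noise. Much of the theory takes $X$ to be Gaussian, whereas a diffraction experiment supplies rows of a Fourier matrix. This paper shows that, for locating the non-zero entries of a sparse signal, the two kinds of measurement have the same information-theoretic threshold, and it computes that threshold.

\subsection{Sparse Phase Retrieval}

With sub-Gaussian measurements, $O(k\log\frac pk)$ intensities determine a real $k$-sparse signal stably \cite{EM}. Fourier measurements are harder to analyze. They contain little randomness, and they do not distinguish a signal from its translates or its conjugate reflection. For oversampled Fourier data, Jaganathan \emph{et al.} \cite{JOH} gave an algorithm that recovers most signals with $k=O(p^{1/2-\eps})$ and is robust to noise for $k=O(p^{1/4-\eps})$. For the periodic (crystallographic) problem considered here, Bendory and Edidin \cite{BE} formulated uniqueness conjectures. Ghosh and Rigollet \cite{GR} obtained local results for collision-free signals and for symmetric signals with $k=O(p/\log^5p)$, and stability is studied further in \cite{ZZ}. We are not aware of a sharp measurement threshold for noisy Fourier magnitudes in the literature.

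\subsection{Support Recovery}

Approximate support recovery was studied by Reeves and Gastpar \cite{RG} for $k=\Theta(p)$ and by Scarlett and Cevher \cite{SC} for $k=o(p)$. Our starting point is the work of Truong and Scarlett \cite[Thms.~1 and~2]{TS} on phase retrieval with a complex Gaussian matrix. They proved upper and lower bounds of order $k\log\frac pk$ for discrete entries with log-concave noise, and for Gaussian entries with Gaussian noise. Their upper bounds require either boundedly many distinct entries or $\log k=o(\log p)$. If a fraction $\alpha^*$ of errors is allowed, the ratio of their bounds tends to $1/(1-\alpha^*)$ at high signal-to-noise ratio (SNR) and diverges at low SNR.

Exact limits are known in several related Gaussian models. These include the all-or-nothing transitions of \cite{RXZ,NZ}, generalized linear models with $k=\Theta(p)$ \cite{BKMMZ}, and the denoising of constant-amplitude signals \cite{Tak}. The closest result is due to Luneau \emph{et al.} \cite{LBM}. They found the limiting mutual information and mean-square error of real generalized linear models with a Gaussian matrix, finitely many amplitudes, and $k\asymp p^{1-\lambda}$ with $0<\lambda<\frac19$. The variational problem \eqref{eq:Phi} below is the complex analogue of theirs. For noiseless linear measurements, agreement between Gaussian and Fourier-type matrices was observed numerically in \cite{ABKZ}.

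\subsection{Contributions}

\begin{itemize}
\item We replace the bounds of \cite{TS} by an exact threshold with a strong converse (Theorem~\ref{thm:main}). It holds for all $k\to\infty$ with $k=o(p)$, and it needs no assumption on the noise distribution.
\item We prove the same threshold for Fourier measurements, including multidimensional and band-limited ones. This is our main contribution, and it addresses direction (v) in the conclusion of \cite{TS}.
\item We allow the SNR to vanish. This gives the exact noise level that a complete diffraction pattern can tolerate (Corollary~\ref{cor:full}).
\item We prove a decoupling theorem for sparse trigonometric sums (Theorem~\ref{thm:dec}), which takes over the role played by independent columns in the Gaussian analysis.
\end{itemize}

\subsection{Notation}

We write $\ip{X}{v}=\sum_tX_tv_t$, and $v_A$ is the vector $v$ with its entries outside $A$ set to zero. The circular complex Gaussian law of variance $c$ is $\CN(0,c)$. Logarithms are natural, and $L:=\log\frac pk$. Limits are taken as $p\to\infty$ with $k\to\infty$ and $k=o(p)$, so that
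\begin{equation}\label{eq:scales}
k+\log p=o(kL),\qquad kL=o(p).
\end{equation}
``With high probability'' (w.h.p.) means with probability tending to one. A \emph{sequence} may be indexed by any infinite set of values of $p$. Thus a limit proved along every sequence from a class holds uniformly over that class.

\subsection{Structure of the Paper}

Section~\ref{sec:setup} gives the model and the results, and Section~\ref{sec:aux} collects the tools. The main proofs are in Sections~\ref{sec:fixed} and~\ref{sec:low}, and Section~\ref{sec:concl} lists what remains open. The appendices contain the deferred proofs of the tools.

\section{Problem Setup and Main Results}\label{sec:setup}

\subsection{Model and Assumptions}

{\bf Signal.} Let $b=(b_1,\dots,b_k)$ be a deterministic or random vector with non-zero complex entries. Independently, draw distinct indices $t_1,\dots,t_k$ uniformly at random. Set $\beta_{t_j}=b_j$, and set $\beta$ to zero outside $S=\{t_1,\dots,t_k\}$. We assume that for some probability measure $\mu$ on $(0,\infty)$ with finite mean $c$,
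\begin{equation}\label{eq:profile}
\frac1k\sum_{j=1}^k\delta_{k|b_j|^2}\to\mu\ \text{ weakly},\qquad \|b\|_2^2\to c,
\end{equation}
both in probability. This covers the Gaussian model of \cite{TS}. It also covers their discrete model after passing to subsequences. With $\mu^{-1}$ denoting the quantile function, the share of the energy in the largest $ak$ entries tends to
\begin{equation}
Q(a):=\frac1c\int_{1-a}^1\mu^{-1}(x)\,dx .
\end{equation}
The function $Q$ is continuous, concave and strictly increasing, with $Q(0)=0$ and $Q(1)=1$.

{\bf Measurements.} We observe the matrix $\bX$ with rows $X^{(1)},\dots,X^{(n)}$ and the vector $\bY$ with entries
\begin{equation}
Y_i=|\ip{X^{(i)}}{\beta}|^2+Z_i .
\end{equation}
The $Z_i$ are i.i.d., and the signal, the matrix and the noise are independent. A generic row is denoted by $X$ and its observation by $Y$. We allow either of two designs.
\begin{itemize}
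\item[(I)] The entries of $\bX$ are i.i.d.\ from a fixed law with $\E X_t=\E X_t^2=0$ and $\E|X_t|^2=1$, such as $\CN(0,1)$. We set $\Gamma=\{\mathrm{id}\}$.
\item[(F)] The index set is an abelian group $\GG$ of order $p$ in which $2t=0$ has $o(p)$ solutions, such as $\ZZ_p$ or $\ZZ_m^3$. The rows are $X^{(i)}=(\omega_i(t))_{t\in\GG}$, where $\omega_1,\dots,\omega_n$ are sampled uniformly, with or without replacement, from a set $\Omega$ of non-trivial characters. For a constant $\kappa\in(0,1)$, we require
\begin{equation}\label{eq:window}
|\Omega|\ge\kappa p,\qquad \max_{x\ne0}\Big|\frac1{|\Omega|}\sum_{\omega\in\Omega}\omega(x)\Big|\le1-\kappa .
\end{equation}
We let $\Gamma$ be the group of maps $t\mapsto x\pm t$ with $x\in\GG$.
\end{itemize}
The main example of $\Omega$ is the set of all non-zero frequencies. (The zero frequency is omitted because its intensity does not depend on $S$.) In $\ZZ_p$, any band of $\Theta(p)$ consecutive non-zero frequencies also qualifies. The second condition in \eqref{eq:window} rules out aliasing: if $p$ is even and only even frequencies are used, then columns $t$ and $t+p/2$ coincide.

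{\bf Noise.} We consider two regimes, each with an effective number $N$ of measurements.
\begin{itemize}
\item[(N1)] $Z$ has an arbitrary fixed law on $\RR$, and $N:=n$.
\item[(N2)] $Z\sim\cN(0,\sigma^2)$ with $\sigma\to\infty$ at any rate, and $N:=n/\sigma^2$. Under (I), we also assume $\E|X_t|^4<\infty$ in this regime.
\end{itemize}

{\bf Recovery criterion.} The decoder knows the model and computes a set $\hat S$ from $(\bX,\bY)$. For $\alpha^*\in(0,1)$, its error probability is
\begin{equation}
\Pe(\alpha^*):=\PP\Big[\min_{g\in\Gamma}\max\big\{|S\setminus g\hat S|,\,|g\hat S\setminus S|\big\}\ge\lfloor\alpha^*k\rfloor\Big].
\end{equation}
Under (I), this is the criterion of \cite{TS}. Under (F), it allows for the symmetries of Fourier magnitudes. We define the overlap of two sets by
\[
\ov(A,B):=\max_{g\in\Gamma}|A\cap gB| .
\]

\subsection{Overview of Main Results}

Let $\xi,\xi'$ be independent $\CN(0,1)$ variables. For $q\in[0,1]$, define
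\begin{equation}\label{eq:J}
J(q):=\begin{cases}
I\big(\xi\,;\,c\,|\sqrt q\,\xi+\sqrt{1-q}\,\xi'|^2+Z\big)&\text{under (N1)},\\
c^2q^2/2&\text{under (N2)}.
\end{cases}
\end{equation}
When $J(1)<\infty$, let $\Psi$ be the least concave majorant of $a\mapsto J(Q(a))$ on $[0,1]$. Its left and right derivatives are denoted by $\Psi'_-$ and $\Psi'_+$.

\begin{theorem}\label{thm:main}
Consider either design and either noise regime, with $k\to\infty$ and $k=o(p)$. Fix $\alpha^*\in(0,1)$ and $\eta\in(0,1)$, and suppose that $J(1)<\infty$. There is a decoder with $\Pe(\alpha^*)\to0$ if
\begin{equation}\label{eq:ach}
N\ge\frac{k\log\frac pk}{\Psi'_+(1-\alpha^*)}(1+\eta).
\end{equation}
Conversely, every decoder has $\Pe(\alpha^*)\to1$ if
\begin{equation}\label{eq:conv}
N\le\frac{k\log\frac pk}{\Psi'_-(1-\alpha^*)}(1-\eta).
\end{equation}
Both derivatives are positive and finite, and they are equal whenever $Q$ is differentiable at $1-\alpha^*$. If instead $J(1)=\infty$, then $n\ge\eta k\log\frac pk$ suffices for $\Pe(\alpha^*)\to0$.
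\end{theorem}
\begin{IEEEproof}
See Sections~\ref{sec:fixed} and~\ref{sec:low}.
\end{IEEEproof}

The two bounds agree for every $\alpha^*$ if the support of $\mu$ is an interval or a point, and for all but countably many $\alpha^*$ in general. We derive them from a description of the recoverable fraction of the support. For $\gamma>0$, put
\begin{equation}\label{eq:Phi}
\Phi(a):=\gamma J(Q(a))-a,\qquad \Phi^*:=\max_{a\in[0,1]}\Phi(a),\qquad \cM:=\{a:\Phi(a)=\Phi^*\}.
\end{equation}
The first term of $\Phi$ measures how much of the data is explained by the largest $ak$ entries. The second is the cost of specifying their positions.

\begin{theorem}\label{thm:frac}
In the setting of Theorem~\ref{thm:main}, suppose that $J(1)<\infty$ and $N/(kL)\to\gamma\in(0,\infty)$.
\begin{enumerate}
\item If $S'$ is the support of a sample from the posterior law of $\beta$, then $\dist(\ov(S,S')/k,\cM)\to0$ in probability.
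\item For every $\zeta>0$ and every decoder with $|\hat S|\le k(p/k)^{o(1)}$, we have $\PP[\ov(S,\hat S)\ge(\max\cM+\zeta)k]\to0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Sections~\ref{sec:fixed} and~\ref{sec:low}.
\end{IEEEproof}

This also explains the exceptional values of $\alpha^*$. If $1/\gamma$ lies strictly between the two derivatives in Theorem~\ref{thm:main}, then $\cM=\{1-\alpha^*\}$, so the recoverable fraction exactly equals the target.

{\bf Discrete setting.} If all $|b_j|$ are equal, then $Q(a)=a$. Since $J$ is convex (Lemma~\ref{lem:J}), we get $\Psi(a)=aJ(1)$. Under (N1), the threshold is therefore
\[
n^*=\frac{k\log\frac pk}{I(\xi\,;\,c|\xi|^2+Z)}
\]
for every $\alpha^*$, and the transition is all-or-nothing. Under (N2) we may use every non-zero frequency once, so that the matrix is deterministic up to the order of its rows.

\begin{corollary}\label{cor:full}
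Let $S$ be a uniformly random $k$-subset of $\ZZ_p$, with $k\to\infty$ and $k=o(p)$. Suppose that we observe
\[
Y_j=\frac1k\Big|\sum_{t\in S}e^{2\pi\ii jt/p}\Big|^2+Z_j,\qquad j=1,\dots,p-1,
\]
with i.i.d.\ $\cN(0,\sigma^2)$ noise, and let $\sigma_*^2=p/(2k\log\frac pk)$. For all $\alpha^*,\eta\in(0,1)$, some decoder has $\Pe(\alpha^*)\to0$ if $\sigma^2\le(1-\eta)\sigma_*^2$, and every decoder has $\Pe(\alpha^*)\to1$ if $\sigma^2\ge(1+\eta)\sigma_*^2$.
\end{corollary}
\begin{IEEEproof}
The decoder may add noise, so we can assume $\sigma^2\ge(1-\eta)\sigma_*^2\to\infty$. Apply Theorem~\ref{thm:main} under (N2), with $n=p-1$ and $\Psi(a)=a/2$.
\end{IEEEproof}

{\bf Gaussian setting.} For i.i.d.\ $\CN(0,c/k)$ entries, $Q(a)=a(1-\log a)$, so the threshold is sharp for every $\alpha^*$. Under (N2) it is explicit. The ratio $Q(a)^2/a$ is largest at $a=1/e$, and $Q^2$ is concave on $[1/e,1]$. Hence
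\[
n^*=\frac{\sigma^2\,k\log\frac pk}{c^2\,a\,(1-\log a)\log\frac1a},\qquad a=\max\{1-\alpha^*,\,1/e\}.
\]

{\bf Comparison to earlier bounds.} The converse bounds of \cite{TS} never exceed $2kL/\log(\pi e/2)$. By concavity of $\Psi$, the threshold in \eqref{eq:conv} is at least $(1-\alpha^*)kL/J(1)$, so the improvement is by an unbounded factor as the SNR decreases. For equal magnitudes at high SNR, Theorem~\ref{thm:main} shows that the remaining factor $1-\alpha^*$ in \cite{TS} was lost in the converse.

\section{Auxiliary Results}\label{sec:aux}

From now on we assume $J(1)<\infty$ unless stated otherwise. We use two standard facts \cite{PW}. First, mutual information is lower semicontinuous under weak convergence of the joint law. Second, the Donsker--Varadhan formula $D(P\|P')=\sup_f\{\E_Pf-\log\E_{P'}e^f\}$ holds, where $f$ ranges over either bounded measurable or bounded Lipschitz functions on a Euclidean space.

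\subsection{Information-Theoretic Definitions}

Let $W\sim\CN(0,c)$ and $U=|W|^2$. For a random vector $V$ such that $(V,W)$ is independent of $Z$, put
\[
\cI(V):=\begin{cases}I(V;U+Z)&\text{under (N1)},\\ \frac12\var\big(\E[U|V]\big)&\text{under (N2)}.\end{cases}
\]
Both quantities obey data processing. If $\chi$ is independent of $W$, then $\cI(V,\chi)$ is the average over $\chi$ of $\cI(V)$ computed given $\chi$.

We need a two-parameter version of $J$. Write $W=\sqrt{c/2}\,(W_1+\ii W_2)$ with $W_j=\sqrt{q_j}\,V_j+\sqrt{1-q_j}\,V_j'$, where $V_1,V_2,V_1',V_2'$ are i.i.d.\ $\cN(0,1)$. Set $J(q_1,q_2):=\cI(V_1,V_2)$, so that $J(q,q)=J(q)$.

\begin{lemma}\label{lem:J}
The function $J(q_1,q_2)$ is continuous on $[0,1]^2$ and strictly increasing in each argument. The function $J(q)$ is convex.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tech}.
\end{IEEEproof}

\subsection{Decoupling Properties}

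Let $K=1$ under (I) and $K=1/\kappa$ under (F). By orthogonality, every vector $v$ satisfies
\begin{equation}\label{eq:L2}
\E|\ip Xv|^2\le K\|v\|_2^2 .
\end{equation}
Call a sequence of vectors $v$ \emph{diffuse} if $|\supp v|=O(k)$ and
\[
\lim_{M\to\infty}\limsup_{p\to\infty}\sum_{t:\,|v_t|>M/\sqrt k}|v_t|^2=0 .
\]
Restrictions and linear combinations of diffuse vectors are diffuse. Deleting $o(k)$ entries of a diffuse vector changes it by $o(1)$ in $\ell_2$.

\begin{theorem}\label{thm:dec}
There are families of $k$-sets, called \emph{good}, such that a uniformly random $k$-set is good w.h.p., and the following hold along every sequence of good sets $S$.
\begin{enumerate}
\item We have $|S\cap gS|=o(k)$, uniformly in $g\in\Gamma\setminus\{\mathrm{id}\}$.
\item Let $u,v$ be diffuse, with $\supp u\subseteq S$ and $\ov(\supp u,\supp v)=o(k)$. Let $\chi=1$ under (I), and let $\chi=X_y$ for an arbitrary sequence $y\in\GG$ under (F). Then, with expectations over the row $X$ only,
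\begin{equation}\label{eq:dec}
\E\big[\chi\, e^{\ii\re\ip X{u+v}}\big]=e^{-\|u\|_2^2/4}\,\E\big[\chi\, e^{\ii\re\ip Xv}\big]+o(1).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Under (F), the idea is that a failure of \eqref{eq:dec} would allow a constant fraction of $S$ to be predicted from a small subsample of $v$. A random set admits no such short description. The details are in Appendix~\ref{app:dec}.
\end{IEEEproof}

Gaussian limits for trigonometric sums with random coefficients go back to Salem and Zygmund \cite{SZ}. Here, however, $u$ and $v$ may be chosen after seeing $S$. Moreover, $k$ may be far larger than $\sqrt p$, in which case $S$ has many additive relations.

We use Theorem~\ref{thm:dec} in the following form. Take finitely many diffuse vectors $u_j$ supported on a set $A\subseteq S$, and finitely many diffuse vectors $v_l$ with $\ov(A,\supp v_l)=o(k)$. Under (F), also take finitely many entries $X_{y_m}$ of the row. The variables $\ip X{u_j}$, $\ip X{v_l}$ and $X_{y_m}$ are tight by \eqref{eq:L2}. \emph{In every joint limit in law, the $\ip X{u_j}$ are jointly circular Gaussian, their covariance is the limiting Gram matrix of the $u_j$, and they are independent of the other variables.} To see this, apply \eqref{eq:dec} to linear combinations, noting that a product of integer powers of the $X_{y_m}$ is again of the form $X_y$.

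By \eqref{eq:profile}, there are permutation-invariant sets $\mathcal B_p$ containing $b$ w.h.p.\ such that \eqref{eq:profile} holds along every sequence from these sets. Call a signal \emph{regular} if its support is good and its vector of non-zero entries lies in $\mathcal B_p$. Then $\beta$ is regular w.h.p. Regular signals are diffuse, since weak convergence together with convergence of means gives uniform integrability. Along regular signals, if $T\subseteq S$, $|T|/k\to a$ and $\|\beta_T\|_2^2\to cq$, then
\begin{equation}\label{eq:lorenz}
1-Q(1-a)\le q\le Q(a).
\end{equation}
The upper bound is attained when $T$ indexes the largest entries.

\subsection{Mutual Information Bounds}

Let $\beta,\beta'$ be regular signals with supports $S,S'$. For $\delta>0$, define
\begin{equation}\label{eq:common}
R:=\{g\in\Gamma:|gS\cap S'|\ge\delta k\},\qquad T':=\bigcup_{g\in R}(gS\cap S').
\end{equation}
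Thus $T'$ is the part of $S'$ that is copied from $S$ in large pieces, and $\ov(S'\setminus T',S)<\delta k$. Distinct images of $S$ share only $o(k)$ points. Hence, for fixed $\delta$ and large $p$, inclusion--exclusion gives $|R|\le\lceil2/\delta\rceil$.

Fix $\gamma>0$, and call the pair $(\beta,\beta')$ \emph{$\zeta$-bad} if $\dist(\ov(S,S')/k,\cM)\ge\zeta$. The next result says that the copied part of a bad competitor carries too little information for its size. In particular, a competitor loses information if it combines pieces of $S$ moved by different symmetries.

\begin{proposition}\label{prop:gap}
For every $\zeta\in(0,1)$ there is $\Delta>0$ such that the following holds for every fixed $\delta\in(0,\zeta/2]$. Take a sequence of regular $\zeta$-bad pairs and diffuse vectors $v$ supported on $T'$. If $|T'|/k\to a$ and $(\ip X\beta,\ip Xv)\to(W,V)$ in law, then
\[
\gamma\,\cI(V)-a\le\Phi^*-\Delta .
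\]
\end{proposition}
\begin{IEEEproof}
For $g\in R$, let $T_g=S\cap g^{-1}S'$. Since $S$ and $S'$ are both good, we can delete $o(k)$ points so that the sets $T_g$ are disjoint and the sets $gT_g$ are disjoint. This does not affect the limits. Enumerate $R$, and pass to a subsequence along which its size and the signs of its elements are constant and all quantities below converge. Write
\[
|T_g|/k\to a_g,\qquad\|\beta_{T_g}\|_2^2\to cq_g,\qquad\|v_{gT_g}\|_2^2\to d_g,
\]
and put $q=\sum_gq_g$ and $d=\sum_gd_g$. Then $a=\sum_ga_g$, and $q\le Q(a)$ by \eqref{eq:lorenz}.

{\bf The limit law.} Let $R_+$ and $R_-$ consist of the elements of $R$ of the form $g(t)=x_g+t$ and $g(t)=x_g-t$, respectively. Define $u_g$ on $T_g$ by $u_{g,t}=v_{g(t)}$ for $g\in R_+$, and by $u_{g,t}=\overline{v_{g(t)}}$ for $g\in R_-$. Then
\[
\ip Xv=\sum_{g\in R_+}X_{x_g}\ip X{u_g}+\sum_{g\in R_-}X_{x_g}\overline{\ip X{u_g}} .
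\]
Under (I), only the identity can occur, and its factor $X_{x_g}$ is read as $1$. By Theorem~\ref{thm:dec}, we may write
\[
V=\sum_{g\in R_+}\chi_gV_g+\sum_{g\in R_-}\chi_g\overline{V_g},
\]
where $(W,(V_g)_g)$ is circular Gaussian and independent of the unimodular variables $\chi=(\chi_g)_g$. The $V_g$ are independent with variances $d_g$. By Cauchy--Schwarz, the covariances $\rho_g:=\E[V_g\overline W]$ satisfy $|\rho_g|^2\le cq_gd_g$.

Given $\chi$, the pair $(V,W)$ is jointly Gaussian, $V\sim\CN(0,d)$, and
\[
\E[V|W,\chi]=\frac{\rho_+W+\rho_-\overline W}{c},\qquad
\rho_+=\sum_{g\in R_+}\chi_g\rho_g,\quad\rho_-=\sum_{g\in R_-}\chi_g\overline{\rho_g}.
\]
The real-linear map $z\mapsto(\rho_+z+\rho_-\bar z)/\sqrt{cd}$ has singular values
\[
s_1=\frac{|\rho_+|+|\rho_-|}{\sqrt{cd}},\qquad s_2=\frac{\big||\rho_+|-|\rho_-|\big|}{\sqrt{cd}},
\]
where we set $s_1=s_2=0$ if $d=0$. Orthogonal changes of coordinates in the two planes diagonalize this map and preserve $|W|$. Therefore
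\begin{equation}\label{eq:canon}
\cI(V)\le\cI(V,\chi)=\E J(s_1^2,s_2^2).
\end{equation}
Since $\sum_g|\rho_g|\le\sqrt{cqd}$, we have $s_2^2\le s_1^2\le q$. In particular, $\cI(V)\le J(q)\le J(Q(a))$.

{\bf Case 1: $R$ is empty, or $a-\max_ga_g\le\zeta/2$.} Here $a$ is within $\zeta/2$ of the limit of $\ov(S,S')/k$, so $\dist(a,\cM)\ge\zeta/2$. By continuity of $\Phi$, we get $\gamma\cI(V)-a\le\Phi(a)\le\Phi^*-\Delta_1$, where $\Delta_1>0$ does not depend on $\delta$ or on the sequence.

{\bf Case 2: $a-\max_ga_g>\zeta/2$.} This can occur only under (F). For distinct $g,h$ of the same sign, \eqref{eq:window} gives $|\E\chi_g\overline{\chi_h}|\le1-\kappa$. Hence
\[
\E s_2^2\le\frac{\E|\rho_+|^2+\E|\rho_-|^2}{cd}
\le\frac{(1-\kappa)(\sum_g|\rho_g|)^2+\kappa\sum_g|\rho_g|^2}{cd}
\le(1-\kappa)q+\kappa\max_gq_g ,
\]
and the final bound is trivial if $d=0$. Put $\theta=\frac\kappa2\big(1-Q(1-\zeta/2)\big)>0$. Applying \eqref{eq:lorenz} to the union of all pieces but one, we obtain
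\[
\E[q-s_2^2]\ge\kappa\big(q-\max_gq_g\big)\ge2\theta .
\]
As $0\le q-s_2^2\le1$, it follows that $\PP[s_2^2\le q-\theta]\ge\theta$. Now \eqref{eq:canon} gives $\cI(V)\le J(q)-\Delta_2$, where
\[
\Delta_2:=\theta\min_{x\in[\theta,1]}\big(J(x,x)-J(x,x-\theta)\big)
\]
is positive by Lemma~\ref{lem:J}. Thus $\gamma\cI(V)-a\le\Phi^*-\gamma\Delta_2$, and we take $\Delta=\min\{\Delta_1,\gamma\Delta_2\}$.
\end{IEEEproof}

\subsection{Concentration Bounds}

For every non-negative function $F$,
\begin{equation}\label{eq:prod}
\E\prod_{i=1}^nF(X^{(i)},Z_i)\le\big(\E F(X,Z)\big)^n .
\end{equation}
This is an equality for independent rows. For sampling without replacement, it is Maclaurin's inequality, applied after integrating out the noise. Consequently Chernoff bounds, and in particular Hoeffding's inequality \cite{Hoef}, hold for all of our designs. We also need a law of large numbers for the intensities $U_i:=|\ip{X^{(i)}}\beta|^2$.

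\begin{lemma}\label{lem:lln}
Let $n\to\infty$, and let $C$ be a constant. Under (N1), let $F(u,z)$ be continuous in $u\ge0$ for almost every noise value $z$, with $|F(u,z)|\le F_0(z)+Cu$ and $\E F_0(Z)<\infty$. Under (N2), let $F$ be a continuous function of $u$ alone, with $|F|\le C(1+u^2)$. Then $\frac1n\sum_iF(U_i,Z_i)\to\E F(U,Z)$ in probability.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tech}.
\end{IEEEproof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:frac}}\label{sec:fixed}

Let $\beta'$ be drawn from the posterior, independently of $\beta$ given $(\bX,\bY)$. Then $(\beta',\bX,\bY)$ has the same law as $(\beta,\bX,\bY)$. Both theorems follow from the next lemma. Its proof combines thresholding of information densities, as in \cite{SC}, with a moment bound restricted to a typical event, in the spirit of \cite{RXZ}.

\begin{lemma}\label{lem:key}
Suppose that $N/(kL)\to\gamma\in(0,\infty)$. Let $\zeta\in(0,1)$, and let $\Delta$ be as in Proposition~\ref{prop:gap}. There is a set $\cT$ that contains $(\beta,\bX,\bY)$ w.h.p.\ and satisfies, for large $p$,
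\begin{equation}\label{eq:key}
\PP\big[(\beta,\beta')\text{ is $\zeta$-bad},\ (\beta,\bX,\bY)\in\cT,\ (\beta',\bX,\bY)\in\cT\big]\le e^{-\Delta kL/2}.
\end{equation}
\end{lemma}

We prove the lemma under (N1) here, and under (N2) in Section~\ref{sec:low}. The deductions of the two theorems apply to both regimes.

\subsection{Proof of Lemma~\ref{lem:key} (Fixed Noise)}\label{sec:keyfixed}

Fix a small $\eps>0$. All constants chosen below are independent of $p$.

\emph{Step 1: Introduce bounded scores.} Put $Y_0=U+Z$. Call a bounded continuous function $f:\RR\times\CC\to\RR$ \emph{normalized} if $\E e^{f(Y_0,x)}=1$ for all $x$. For complex-valued $V$, the Donsker--Varadhan formula gives
\begin{equation}\label{eq:DV}
\cI(V)=\sup_{f\text{ normalized}}\E f(Y_0,V),
\end{equation}
and Lipschitz functions suffice. Indeed, subtracting $\log\E e^{f(Y_0,x)}$ normalizes a bounded Lipschitz $f$, and by Jensen's inequality this does not decrease the variational functional.

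Take $a_*\in\cM$ and $q_*=Q(a_*)$. Let $V_*\sim\CN(0,cq_*)$ be a Gaussian component of $W$ that is independent of $W-V_*$. Choose normalized Lipschitz functions $f$ and $f_*$ with
\begin{equation}\label{eq:scores}
\E f(Y_0,W)\ge J(1)-\eps,\qquad\E f_*(Y_0,V_*)\ge J(q_*)-\eps .
\end{equation}
For $\tau\ge0$ and $\xi\sim\CN(0,1)$, let
\[
f_\tau(y,x):=\log\E e^{f(y,\,x+\sqrt\tau\xi)} .
\]
These functions are normalized, bounded by $\|f\|_\infty$, and jointly continuous in $(y,x,\tau)$.

We next choose a reference density. Since $U$ is exponential, $Y_0$ has the density $p_0(y)=c^{-1}\E[e^{-(y-Z)/c}\mathbf 1\{Z\le y\}]$, which satisfies
\begin{equation}\label{eq:shift}
p_0(y+x)\ge e^{-x/c}p_0(y)\qquad(x\ge0).
\end{equation}
Because $J(1)=I(U;Y_0)<\infty$, the law of $u+Z$ has finite divergence from $p_0$ for almost every $u>0$. In particular, $Z$ has a density $p_Z$, and so $p_0$ is continuous.

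Let $r(y)=p_0(y+s)$ with $s>0$. By \eqref{eq:shift}, the function $r-e^{-s/c}p_0$ is non-negative, and its integral is at most $s/c$. We can therefore fix $s\le c\eps$ so small that
\begin{equation}\label{eq:norm}
\int e^{f_*(y,x)}r(y)\,dy\le e^\eps\qquad\text{for all }x .
\end{equation}
Almost surely, $r(u+Z)>0$ for all $u\ge0$. Let $\pi$ be the prior law of the signal, and define
\[
\Lambda(\beta'):=\prod_{i=1}^n\frac{p_Z(Y_i-|\ip{X^{(i)}}{\beta'}|^2)}{r(Y_i)},\qquad\bar\Lambda:=\int\Lambda\,d\pi .
\]
The posterior is $\Lambda\,d\pi/\bar\Lambda$.

Finally, we quantize. For an integer $M$, let $\mathcal D=\{z\in M^{-1}(\ZZ+\ii\ZZ):0<|z|\le M\}$. Obtain $[\beta]$ from $\beta$ by rounding each non-zero entry to a nearest point of $\mathcal D/\sqrt k$. This preserves the support, and
\[
\|\beta-[\beta]\|_2^2\le\frac9{M^2}+4\sum_{t:\,|\beta_t|>M/\sqrt k}|\beta_t|^2 .
\]
By \eqref{eq:L2} and the Lipschitz property, we can fix $M$ so that the following holds for large $p$, every regular $\beta$ and every $A\subseteq S$. Replacing $\beta_A$ by $[\beta]_A$ changes the means of $f(Y,\ip X{\beta_A})$ and $f_*(Y,\ip X{\beta_A})$, given $\beta$, by at most $\eps$.

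\emph{Step 2: Separate the copied part of a competitor.} For a regular pair $(\beta,\beta')$ and $T'$ as in \eqref{eq:common}, put
\[
v=[\beta']_{T'},\qquad u=[\beta']-v,\qquad\tau=\|u\|_2^2 .
\]
Let $\E_\beta$ denote expectation over $(X,Y)$ when the signal is $\beta$, with $\beta'$ held fixed. We claim that $\delta\in(0,\zeta/2]$ can be fixed so that, for large $p$ and all regular pairs,
\begin{equation}\label{eq:moment}
\E_\beta\exp\big(f(Y,\ip X{[\beta']})-f_\tau(Y,\ip Xv)\big)\le e^\eps .
\end{equation}
Otherwise there is a sequence of violations with $\delta\to0$ and $p\to\infty$. Along this sequence, $\ov(\supp u,S)\le\delta k=o(k)$. Also $\ov(\supp u,T')=o(k)$, because $S'$ is good and $\supp u=S'\setminus T'$. Apply Theorem~\ref{thm:dec} to $S'$. Along a subsequence, $\tau$ converges, and $\ip Xu$ tends to a circular Gaussian of that limiting variance which is independent of the limit of $(\ip X\beta,\ip Xv)$. The integrand in \eqref{eq:moment} is bounded and continuous. By the definition of $f_\tau$, its mean tends to $1$, a contradiction.

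With $\delta$ fixed, let $m_\beta(v,\tau):=\E_\beta f_\tau(Y,\ip Xv)$. Passing to convergent subsequences and using \eqref{eq:DV} and Proposition~\ref{prop:gap}, we obtain
\begin{equation}\label{eq:mean}
N\,m_\beta(v,\tau)\le|T'|L+kL\big(\Phi^*-\Delta+o(1)\big),
\end{equation}
uniformly over regular $\zeta$-bad pairs.

Let $m=\lceil2/\delta\rceil$. Call $(v,\tau)$ a \emph{template} for $S$ if $v$ is supported in a union of $m$ images of $S$ under $\Gamma$, its non-zero entries lie in $\mathcal D/\sqrt k$, and $kM^2\tau\in\{0,1,\dots,kM^4\}$. For large $p$, every pair $(v,\tau)$ constructed above is a template. By \eqref{eq:scales}, the number of templates is at most
\begin{equation}\label{eq:count}
(2p)^m(|\mathcal D|+1)^{mk}(kM^4+1)=e^{o(kL)} .
\end{equation}

\emph{Step 3: Define the typical set.} Let $\cT$ consist of the triples $(\beta,\bX,\bY)$ for which $\beta$ is regular and
\begin{align}
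\sum_if_\tau(Y_i,\ip{X^{(i)}}v)&\le N\,m_\beta(v,\tau)+\eps N\quad\text{for all templates for }S,\label{eq:T1}\\
\log\Lambda(\beta)&\le\sum_if(Y_i,\ip{X^{(i)}}{[\beta]})+6\eps N,\label{eq:T2}\\
\log\bar\Lambda&\ge kL\,\Phi^*-6\eps N.\label{eq:T3}
\end{align}
We check that each condition holds w.h.p. For \eqref{eq:T1}, use Hoeffding's inequality given $\beta$, together with \eqref{eq:count}.

For the other two conditions, let $A$ index the $\lfloor a_*k\rfloor$ largest entries of $\beta$. Along regular signals, $(\ip X\beta,\ip X{\beta_A})\to(W,V_*)$ in law by Theorem~\ref{thm:dec}. By \eqref{eq:scores}, the choice of $M$ and Hoeffding's inequality, we have w.h.p.
\begin{equation}\label{eq:lower}
\sum_if(Y_i,\ip{X^{(i)}}{[\beta]})\ge N(J(1)-3\eps),\qquad
\sum_if_*(Y_i,\ip{X^{(i)}}{[\beta]_A})\ge N(J(q_*)-3\eps).
\end{equation}

Write $\log\Lambda(\beta)=\sum_i\iota(U_i,Z_i)$, where $\iota(u,z)=\log\frac{p_Z(z)}{r(u+z)}$. Choose $u_0\in(0,s)$ for which the law of $u_0+Z$ has finite divergence from $p_0$. By \eqref{eq:shift},
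\[
\iota(u,z)\le\log\frac{p_Z(z)}{p_0(u_0+z)}+\frac{u+s}c,\qquad\E\,\iota(U,Z)\le J(1)+\eps .
\]
The logarithm on the right is integrable under the noise law. Thus Lemma~\ref{lem:lln} applies to $\max\{\iota,-B\}$, whose mean is at most $J(1)+2\eps$ for a large constant $B$. Hence $\log\Lambda(\beta)\le N(J(1)+3\eps)$ w.h.p., and \eqref{eq:T2} follows from \eqref{eq:lower}.

Let $\mathcal V$ be the set of vectors with $\lfloor a_*k\rfloor$ non-zero entries, all in $\mathcal D/\sqrt k$. Then $\log|\mathcal V|\le a_*kL+O(k)$. Put
\[
\Lambda_*:=\frac1{|\mathcal V|}\sum_{x\in\mathcal V}\exp\Big(\sum_if_*(Y_i,\ip{X^{(i)}}x)\Big).
\]
The density of $\bY$ given $\bX$ is $\bar\Lambda\prod_ir(Y_i)$, so \eqref{eq:norm} gives $\E[\Lambda_*/\bar\Lambda]\le e^{\eps N}$. By Markov's inequality, $\bar\Lambda\ge e^{-2\eps N}\Lambda_*$ w.h.p. Keeping only the term $x=[\beta]_A$ and using \eqref{eq:lower}, we obtain \eqref{eq:T3}.

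\emph{Step 4: Sum over competitors.} The probability in \eqref{eq:key} equals
\[
\E\int\mathbf 1\{(\beta,\beta')\text{ is $\zeta$-bad and both triples lie in }\cT\}\,\frac{\Lambda(\beta')}{\bar\Lambda}\,\pi(d\beta').
\]
Apply \eqref{eq:T2} to $\beta'$, and apply \eqref{eq:T1} and \eqref{eq:T3} to $\beta$. On the indicated event, this gives
\[
\frac{\Lambda(\beta')}{\bar\Lambda}\le e^{-kL\Phi^*+13\eps N+Nm_\beta(v,\tau)}\prod_{i=1}^n\exp\big(f(Y_i,\ip{X^{(i)}}{[\beta']})-f_\tau(Y_i,\ip{X^{(i)}}v)\big).
\]
Now retain only the condition that the pair is regular and $\zeta$-bad, and average over the matrix and the noise. By \eqref{eq:prod} and \eqref{eq:moment}, the product has mean at most $e^{\eps N}$. By \eqref{eq:mean}, the probability is therefore at most
\[
e^{-kL(\Delta-14\gamma\eps-o(1))}\sup_{\beta\text{ regular}}\int_{\beta'\text{ regular}}e^{|T'|L}\,\pi(d\beta').
\]
Under $\pi$, a fixed set $T$ lies in $S'$ with probability at most $(k/p)^{|T|}=e^{-|T|L}$. So each possible value of $T'$ contributes at most $1$ to the integral, and there are $e^{o(kL)}$ such values by \eqref{eq:count}. Since $\Delta$ does not depend on $\eps$, taking $\eps<\Delta/(28\gamma)$ proves \eqref{eq:key}.

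\subsection{Proof of Theorem~\ref{thm:frac}}

Both triples in \eqref{eq:key} lie in $\cT$ w.h.p., so the first part is immediate.

For the second part, we may assume that the decoder is deterministic, that $\zeta<1$, and that $\ell:=\lceil(\max\cM+\zeta)k\rceil\le k$. Given $(\bX,\bY)$, let $\mathcal A$ be the family of $\ell$-subsets of the sets $g\hat S$, $g\in\Gamma$. Its size is at most $2p\binom{|\hat S|}{\ell}\le e^{o(kL)}$. Let $\nu$ be the posterior restricted, without renormalization, to signals whose triple lies in $\cT$. For each $A\in\mathcal A$,
\[
\nu(A\subseteq S)^2\le(\nu\otimes\nu)(|S\cap S'|\ge\ell).
\]
A pair with $|S\cap S'|\ge\ell$ is $\zeta$-bad, so the mean of the right side is at most $e^{-\Delta kL/2}$ by \eqref{eq:key}. A union bound over $\mathcal A$ and Jensen's inequality now give
\[
\PP[\ov(S,\hat S)\ge\ell]\le\PP[(\beta,\bX,\bY)\notin\cT]+e^{o(kL)}e^{-\Delta kL/4}\to0 .
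\]

\subsection{Proof of Theorem~\ref{thm:main}}

Put $a_0=1-\alpha^*$ and $\psi=J\circ Q$. Since $\psi$ is continuous and strictly increasing, $\Psi(a_0)<\Psi(1)=J(1)$. Concavity then gives
\[
0<\Psi'_+(a_0)\le\Psi'_-(a_0)\le J(1)/a_0 .
\]
Suppose that $Q$ is differentiable at $a_0$. If $\Psi(a_0)>\psi(a_0)$, then $\Psi$ is affine near $a_0$. Otherwise, convexity of $J$ gives $\Psi'_-(a_0)\le\psi'_-(a_0)\le\psi'_+(a_0)\le\Psi'_+(a_0)$. In both cases the two derivatives of $\Psi$ agree.

The affine function $(\Phi^*+a)/\gamma$ majorizes $\psi$, and hence also $\Psi$. Thus every point of $\cM$ maximizes the concave function $\gamma\Psi(a)-a$.

Under \eqref{eq:ach}, discard measurements so that $N/(kL)\to\gamma=(1+\eta)/\Psi'_+(a_0)$. Then $\min\cM>a_0$, and posterior sampling succeeds by the first part of Theorem~\ref{thm:frac}.

Under \eqref{eq:conv}, give the decoder more measurements so that $N/(kL)\to\gamma=(1-\eta)/\Psi'_-(a_0)$. If this would exhaust $\Omega$ under (N2), use all of $\Omega$ and lower $\sigma$ instead. The new $\sigma$ still diverges by \eqref{eq:scales}, and neither change can hurt an optimal decoder. Now $\max\cM<a_0$. Success requires both $|\hat S|<2k$ and $\ov(S,\hat S)>a_0k$, so its probability vanishes by the second part of Theorem~\ref{thm:frac}.

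Finally, suppose that $J(1)=\infty$, and discard measurements so that $\gamma=\eta$. Let the decoder add independent $\cN(0,s^2)$ noise to each observation, and let $J_s$ be the resulting function \eqref{eq:J}. Then $J_s(1)\le\frac12\log(1+c^2/s^2)<\infty$, while $J_s(1)\to\infty$ as $s\to0$ by lower semicontinuity. Data processing gives $J_s(q)\le-\log(1-q)$. So the corresponding $\Phi$ is bounded on $[0,a_0]$ uniformly in $s$, whereas $\Phi(1)\to\infty$. For a small fixed $s$ we have $\min\cM>a_0$, and Theorem~\ref{thm:frac} applies.

\section{Proof of Lemma~\ref{lem:key} (Growing Gaussian Noise)}\label{sec:low}

We follow the four steps of Section~\ref{sec:keyfixed}, now with $N=n/\sigma^2$ and with different scores.

\emph{Step 1: Introduce bounded scores.} Let $r$ be the $\cN(c,\sigma^2)$ density. For a bounded Lipschitz function $h:\CC\to\RR$, put
\[
f^h(y,x):=\sigma^{-2}\big[(y-c)h(x)-\tfrac12h(x)^2\big].
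\]
Then $\int e^{f^h(y,x)}r(y)\,dy=1$, which replaces \eqref{eq:norm}. In place of \eqref{eq:DV}, least-squares projection gives
\[
\cI(V)=\sup_h\E\big[(U-c)h(V)-\tfrac12h(V)^2\big].
\]
Choose $h$ and $h_*$ within $\eps$ of this supremum for $V=W$ and $V=V_*$, respectively. Put $h_\tau(x)=\E h(x+\sqrt\tau\xi)$, and use the scores $f=f^h$, $f_*=f^{h_*}$ and $f_\tau=f^{h_\tau}$.

Let $H$ bound $|h|$ and $|h_*|$, and choose $B$ with $H\,\E(U-B)^+<\eps$. Set $\tilde Y_i=\min\{U_i,B\}+Z_i$. By Lemma~\ref{lem:lln}, w.h.p.
\begin{equation}\label{eq:T4}
\frac Hn\sum_i(U_i-B)^+\le\eps .
\end{equation}
On this event, replacing each $Y_i$ by $\tilde Y_i$ changes any of our sums of scores by at most $\eps N$, whatever the second arguments are.

Put $D=\min\{|\ip X\beta|^2,B\}-c$. The average of $\sigma^2f^h(\tilde Y,x)$ over the noise is $Dh(x)-\frac12h(x)^2$. This function is bounded, continuous, Lipschitz in $x$, and independent of $\sigma$. We can therefore choose $M$ as before, for the rescaled means. In any limit law, truncation at $B$ changes such a mean by at most $\eps$.

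\emph{Step 2: Separate the copied part of a competitor.} Write $\bar h=h(\ip X{[\beta']})$ and $\bar h_\tau=h_\tau(\ip Xv)$. Integrating over the Gaussian noise gives
\begin{align*}
\E_\beta\exp\big(f(\tilde Y,\ip X{[\beta']})-f_\tau(\tilde Y,\ip Xv)\big)
&=\E_\beta\exp\big(\sigma^{-2}(\bar h-\bar h_\tau)(D-\bar h_\tau)\big)\\
&=1+\sigma^{-2}\,\E_\beta\big[(\bar h-\bar h_\tau)(D-\bar h_\tau)\big]+O(\sigma^{-4}).
\end{align*}
Along any sequence of regular pairs with $\delta\to0$, the last expectation tends to zero, by Theorem~\ref{thm:dec} and the definition of $h_\tau$. So for a suitable fixed $\delta$, \eqref{eq:moment} holds with $\tilde Y$ in place of $Y$ and with right side $e^{\eps/\sigma^2}$. Define $m_\beta(v,\tau)=\sigma^2\,\E_\beta f_\tau(\tilde Y,\ip Xv)$. Proposition~\ref{prop:gap} then gives \eqref{eq:mean}, with an additional $\eps N$ due to the truncation.

\emph{Step 3: Define the typical set.} Given $\beta$, each score evaluated at $\tilde Y$ has the form $\sigma^{-2}(F_1(X)+ZF_2(X))$ with $F_1,F_2$ uniformly bounded. Its centered moment generating function at $\lambda$ is thus at most $e^{C\lambda^2/\sigma^2}$, for a constant $C$. By \eqref{eq:prod}, a sum of $n$ such scores deviates from its mean by more than $\eps N/2$ with probability $e^{-c_0N}$ at most, for some $c_0>0$ and large $p$. This replaces Hoeffding's inequality, and it gives \eqref{eq:T1} and \eqref{eq:lower} with $\tilde Y_i$ in place of $Y_i$. Next,
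\[
\log\Lambda(\beta)=\sigma^{-2}\sum_i\big[\tfrac12(U_i-c)^2+Z_i(U_i-c)\big].
\]
Lemma~\ref{lem:lln} gives $\frac1n\sum_i(U_i-c)^2\to c^2$ in probability. Given the $U_i$, the noise term is a centered Gaussian whose variance is $O(N)$ w.h.p. Hence $N^{-1}\log\Lambda(\beta)\to c^2/2=J(1)$ in probability. Using \eqref{eq:T4} to return from $\tilde Y_i$ to $Y_i$ in \eqref{eq:lower}, we obtain \eqref{eq:T2} and \eqref{eq:T3} as before, with $7\eps$ in place of $6\eps$. Define $\cT$ by regularity, these three conditions, and \eqref{eq:T4}.

\emph{Step 4: Sum over competitors.} Apply \eqref{eq:T2} to $\beta'$, and then use \eqref{eq:T4} for $\beta$ to replace $Y_i$ by $\tilde Y_i$. The rest of the calculation is unchanged, since $(e^{\eps/\sigma^2})^n=e^{\eps N}$. The resulting bound is $e^{-kL(\Delta-18\gamma\eps-o(1))}$, which proves \eqref{eq:key} for small $\eps$.

\section{Conclusion}\label{sec:concl}

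We have found the threshold for approximate support recovery in phase retrieval throughout the sublinear regime, and shown that Fourier magnitudes attain the same threshold as Gaussian measurements. Several questions are not settled here. We do not determine the threshold when the SNR grows with $p$, and in the noiseless case we show only that $o(k\log\frac pk)$ measurements suffice. Exact recovery and the regime $k=\Theta(p)$ would need quantitative versions of Theorem~\ref{thm:dec}. Finally, our decoder samples from the posterior, and we make no claim about its computational cost.

\appendices

\section{Proof of Theorem~\ref{thm:dec} (Decoupling)}\label{app:dec}

Under (I), call every set good. Delete from $u$ the $o(k)$ coordinates that it shares with $v$. The two sums are then independent, and \eqref{eq:dec} follows from Lindeberg's theorem, because $\|u\|_\infty\to0$ and $\var(\re(u_tX_t))=|u_t|^2/2$.

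We now consider (F). In this appendix, $\E_\omega$ and all $L^1$ and $L^2$ norms refer to a uniformly random character $\omega$ of $\GG$. Write
\[
e_t(\omega)=\omega(t),\qquad\hat v=\sum_tv_te_t,\qquad F^\vee(s)=\E_\omega[Fe_s],\qquad w=\frac p{|\Omega|}\mathbf 1_\Omega\le K .
\]
Parseval's identity reads $\sum_s|F^\vee(s)|^2=\|F\|_2^2$. An expectation over the row $X$ is an expectation over $\omega$ with weight $w$.

\subsection{Self-Overlaps}

The number of pairs $(s,s')\in S^2$ with $2s=2s'$ has mean at most $k+k^2|\{t:2t=0\}|/p=o(k^2)$. Hence, w.h.p.,
\begin{equation}\label{eq:torsion}
|\{(s,s')\in S^2:2s=2s'\}|=o(k^2).
\end{equation}
In that case, every $g\ne\mathrm{id}$ fixes only $o(k)$ points of $S$.

Fix $\eps>0$ and let $m=\lceil\eps k\rceil$. If $S\cap gS$ contains $3m$ points not fixed by $g$, then a greedy choice gives $m$ disjoint pairs $\{t,g(t)\}$ inside $S$. The probability that this happens for some $g$ is at most
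\[
2p\binom pm\Big(\frac kp\Big)^{2m}\le2p\Big(\frac{ek^2}{mp}\Big)^m\to0 .
\]

\subsection{A Uniform Bound on Fourier Coefficients}

The following lemma is the core of the argument. Approximating by a random subsample in order to save entropy is Maurey's empirical method \cite{Pis}, which was used for Fourier matrices in \cite{RV}. We apply it to a product instead of a sum.

\begin{lemma}\label{lem:coef}
For all $M\ge1$ and $\eps\in(0,1)$ there is $\delta>0$ such that a random $k$-set $S$ has the following property w.h.p. Let $A\subseteq S$ and $y\in\GG$, and let $v$ satisfy
\[
|\supp v|\le Mk,\qquad\|v\|_\infty\le M/\sqrt k,\qquad\ov(A,\supp v)\le\delta k .
\]
Then $F=w\,e_y\exp(\ii\re\hat v)$ satisfies
\[
\sum_{s\in A}|F^\vee(s)|\le(K+3)\eps\sqrt k ,
\]
and the same bound holds with $F^\vee(-s)$ in place of $F^\vee(s)$.
\end{lemma}
\begin{IEEEproof}
The second assertion follows from the first applied to $(-y,-v)$. Set
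\[
\theta=\frac{\eps^2}{5K^2M},\qquad C_0=K^2e^{M^3/\theta},\qquad\delta=\frac{\eps^2}{9C_0}.
\]
Round the real and imaginary parts of $v$ toward zero, to multiples of $\eps/\sqrt{2Mk}$. This changes $v$ by at most $\eps$ in $\ell_2$, so it changes $F$ by at most $K\eps$ in $L^2$ and the sum by at most $K\eps\sqrt k$. It remains to prove the bound $3\eps\sqrt k$ for rounded vectors, whose entries lie in a fixed set of $O(1)$ values.

{\bf An unbiased subsample.} Put $B=\supp v$ and $x_t=\re(v_te_t)$. Let $D\subseteq B$ contain each point independently with probability $\theta$, and define
\begin{equation}\label{eq:FD}
F_D:=w\,e_y\prod_{t\in D}\Big(1+\frac{e^{\ii x_t}-1}\theta\Big).
\end{equation}
This function depends only on $y$ and $v_D$. Let $z_t=\theta^{-1}\mathbf 1\{t\in D\}-1$ and $h_t=1-e^{-\ii x_t}$. Then
\begin{equation}\label{eq:expand}
F_D=F\prod_{t\in B}(1+z_th_t).
\end{equation}
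The $z_t$ are independent and centered, with variance at most $1/\theta$. Since $|h_t|\le M/\sqrt k$, it follows that
\begin{equation}\label{eq:FDnorm}
\E_D\|F_D\|_2^2\le K^2\Big(1+\frac{M^2}{\theta k}\Big)^{Mk}\le C_0 .
\end{equation}

{\bf The error on $A$.} For $T\subseteq B$, write $h_T=\prod_{t\in T}h_t$ and $x_T=\prod_{t\in T}x_t$. Expanding \eqref{eq:expand} and using the orthogonality of products of the $z_t$, we get
\begin{equation}\label{eq:var}
\E_D\sum_{s\in A}|F_D^\vee(s)-F^\vee(s)|^2\le\sum_{j\ge1}\theta^{-j}\sum_{|T|=j}\sum_{s\in A}|(Fh_T)^\vee(s)|^2 .
\end{equation}
We have $|h_t-\ii x_t|\le M^2/(2k)$, so $|h_T-\ii^jx_T|\le\frac j2(M/\sqrt k)^{j+1}$ when $|T|=j$. By Parseval's identity,
\begin{equation}\label{eq:lin}
\sum_{s\in A}|(Fh_T)^\vee(s)|^2\le2\sum_{s\in A}|(Fx_T)^\vee(s)|^2+\frac{K^2j^2}2\Big(\frac{M^2}k\Big)^{j+1}.
\end{equation}
There are at most $(Mk)^j/j!$ sets of size $j$. Hence the last term contributes $O(1/k)$ to \eqref{eq:var} in total.

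For the main term, substitute $x_t=\frac12(v_te_t+\overline{v_t}e_{-t})$. With independent uniform signs $\varsigma_1,\dots,\varsigma_j$, Jensen's inequality gives
\[
\sum_{|T|=j}\sum_{s\in A}|(Fx_T)^\vee(s)|^2\le\frac1{j!}\Big(\frac{M^2}k\Big)^j\,\E_\varsigma\sum_{t_1,\dots,t_j\in B}\ \sum_{s\in A}\big|F^\vee(s+\varsigma_1t_1+\dots+\varsigma_jt_j)\big|^2 .
\]
Fix the signs and $t_2,\dots,t_j$. An element $x\in\GG$ has $|A\cap(x-\varsigma_1B)|\le\delta k$ representations as $s+\varsigma_1t_1$. So the sum over $(s,t_1)$ is at most $\delta k\|F\|_2^2\le\delta kK^2$, and the whole expression is at most $\delta K^2M^{3j}/j!$. Inserting this into \eqref{eq:var} and \eqref{eq:lin} yields
\begin{equation}\label{eq:err}
\E_D\sum_{s\in A}|F_D^\vee(s)-F^\vee(s)|^2\le2\delta C_0+O(1/k).
\end{equation}
Apply Markov's inequality with factor $4$ to $|D|$ and to the quantities in \eqref{eq:FDnorm} and \eqref{eq:err}. For large $p$, some choice of $D$ satisfies
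\begin{equation}\label{eq:goodD}
|D|\le4\theta Mk,\qquad\|F_D\|_2^2\le4C_0,\qquad\sum_{s\in A}|F_D^\vee(s)-F^\vee(s)|^2\le\eps^2 .
\end{equation}
For this $D$, the set $H=\{s:|F_D^\vee(s)|\ge\eps/\sqrt k\}$ has at most $4C_0k/\eps^2$ elements.

{\bf A random set cannot be predicted.} Let $\mathcal H$ be the family of all sets $H$ of size at most $4C_0k/\eps^2$ that arise through \eqref{eq:FD} from some $y$ and some rounded vector $v_D$ with $|D|\le4\theta Mk$. This family does not depend on $S$. By \eqref{eq:scales},
\[
|\mathcal H|\le p\,e^{O(k)}\sum_{j\le4\theta Mk}\binom pj\le e^{4\theta MkL+o(kL)} .
\]
For a fixed $H\in\mathcal H$ and $m=\lceil5\theta Mk\rceil$,
\[
\PP[|S\cap H|\ge m]\le2^k(|H|/p)^m\le e^{-5\theta MkL+O(k)} .
\]
Hence, w.h.p., $|S\cap H|\le5\theta Mk$ for all $H\in\mathcal H$. On this event, for all admissible $(A,y,v)$, Cauchy--Schwarz and \eqref{eq:goodD} give
\[
\sum_{s\in A}|F^\vee(s)|\le K\sqrt{|S\cap H|}+\sum_{s\in A\setminus H}|F_D^\vee(s)|+\sum_{s\in A}|F_D^\vee(s)-F^\vee(s)|\le3\eps\sqrt k .
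\]
\end{IEEEproof}

\subsection{Completion of the Proof}

By a diagonal argument, we can choose families of good sets that have probability tending to one and the following properties. Along every sequence of good sets, \eqref{eq:torsion} and the first part of the theorem hold. Moreover, for each fixed integer $j\ge2$, the property in Lemma~\ref{lem:coef} with $(M,\eps)=(j,1/j)$ holds for all large $p$.

We prove \eqref{eq:dec} through a differential equation for the characteristic function, as in the Stein--Tikhomirov method \cite{Tik}. By \eqref{eq:L2} and diffuseness, it suffices to treat $u$ and $v$ with entries of size $O(k^{-1/2})$. Put
\[
A=\supp u,\quad x_s=\re(u_se_s),\quad\Sigma=\sum_{s\in A}x_s,\quad\nu=\tfrac12\|u\|_2^2,\quad F=w\,e_y\exp(\ii\re\hat v).
\]
Let $\lambda\in[0,1]$ and $D\subseteq A$. By the hypothesis and the first part of the theorem, $\ov(A\setminus D,\,D\cup\supp v)=o(k)$. Apply Lemma~\ref{lem:coef} to the set $A\setminus D$ and the vector $v+2\lambda u_D$. Since $|u_s|=O(k^{-1/2})$, this gives
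\begin{equation}\label{eq:stein}
\E_\omega\Big[F\,\exp\Big(2\ii\lambda\sum_{s\in D}x_s\Big)\sum_{s\in A\setminus D}x_s\Big]=o(1),
\end{equation}
uniformly in $\lambda$ and $D$.

Now let $D$ be a uniformly random subset of $A$. Using $\frac12(1+e^{2\ii x})=e^{\ii x}\cos x$, we obtain the exact identity
\begin{equation}\label{eq:avg}
\E_D\Big[\exp\Big(2\ii\lambda\sum_{s\in D}x_s\Big)\sum_{s\in A\setminus D}x_s\Big]
=\frac12e^{\ii\lambda\Sigma}\Big(\prod_{s\in A}\cos\lambda x_s\Big)\sum_{s\in A}x_s(1-\ii\tan\lambda x_s).
\end{equation}
We have $\sum_sx_s^2=\nu+\frac12\re\sum_su_s^2e_{2s}$, and the last sum tends to zero in $L^2$ by \eqref{eq:torsion}. Also $\sum_sx_s^4=O(1/k)$ pointwise. Therefore, in $L^2$ and uniformly in $\lambda$,
\[
\prod_s\cos\lambda x_s=e^{-\lambda^2\nu/2}+o(1),\qquad\sum_sx_s\tan\lambda x_s=\lambda\nu+o(1).
\]
As $\|\Sigma\|_2=O(1)$, the right side of \eqref{eq:avg} equals $\frac12e^{-\lambda^2\nu/2}e^{\ii\lambda\Sigma}(\Sigma-\ii\lambda\nu)+o(1)$ in $L^1$. Averaging \eqref{eq:stein} over $D$ thus gives
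\[
\E_\omega\big[Fe^{\ii\lambda\Sigma}(\Sigma-\ii\lambda\nu)\big]=o(1).
\]
In terms of $\varphi(\lambda)=\E_\omega[Fe^{\ii\lambda\Sigma}]$, this says that $\varphi'(\lambda)+\lambda\nu\varphi(\lambda)=o(1)$ uniformly on $[0,1]$. Hence $\varphi(1)=e^{-\nu/2}\varphi(0)+o(1)$, which is \eqref{eq:dec}.

\section{Technical Proofs}\label{app:tech}

\subsection{Proof of Lemma~\ref{lem:J}}

Under (N2), $\E[U|V_1,V_2]=\frac c2\sum_j(q_jV_j^2+1-q_j)$. So $J(q_1,q_2)=c^2(q_1^2+q_2^2)/4$, and all claims follow. Now assume (N1), and let $Y_0=U+Z$.

{\bf Continuity.} By the chain rule and independence,
\[
J(1)=J(q_1,q_2)+I(V_1',V_2'\,;\,Y_0,V_1,V_2).
\]
Both terms are lower semicontinuous in $(q_1,q_2)$, and their sum is a finite constant. Hence both are continuous.

{\bf Strict monotonicity.} Let $\tilde q<q_2$, and let $\tilde V$ be a noisy Gaussian copy of $V_2$ with squared correlation $\tilde q/q_2$. Then
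\[
J(q_1,q_2)-J(q_1,\tilde q)=I(V_2;Y_0\,|\,V_1,\tilde V).
\]
If this were zero, then $\E[\arctan Y_0|V_1,V_2]$ would almost surely be a function of $(V_1,\tilde V)$. But this conditional mean is strictly increasing in $|V_2|$, because $|W_2|$ is stochastically strictly increasing in $|V_2|$. Given $(V_1,\tilde V)$, the variable $V_2$ is a non-degenerate Gaussian, so we have a contradiction. The first argument is handled by symmetry.

{\bf Convexity.} Write $W$ as a sum of $m$ i.i.d.\ circular Gaussians $\xi_1,\dots,\xi_m$. Then $J(j/m)=I(\xi_1,\dots,\xi_j;Y_0)$. By the chain rule, independence and symmetry,
\[
J\Big(\frac{j+1}m\Big)-J\Big(\frac jm\Big)=I(\xi_m\,;\,Y_0,\xi_1,\dots,\xi_j),\qquad0\le j<m .
\]
The right side is non-decreasing in $j$. Since $m$ is arbitrary and $J$ is continuous, $J$ is convex.

\subsection{Proof of Lemma~\ref{lem:lln}}

Condition on an arbitrary sequence $b\in\mathcal B_p$. By Theorem~\ref{thm:dec}, the law of $U_1$ given $\beta$ converges to that of $U$ along regular signals. We first show that $U_1$, and under (N2) also $U_1^2$, is uniformly integrable when we average over the row and the positions $t_j$.

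Under (I), this follows from convergence in law together with
\[
\E U_1=\|b\|_2^2\to\E U,\qquad\E U_1^2=2\|b\|_2^4+(\E|X_t|^4-2)\|b\|_4^4\to2c^2=\E U^2 ,
\]
where the second limit is needed only under (N2).

Under (F), fix a non-trivial character $\omega$, and let $\Sigma_j=\sum_{l\le j}\omega(t_l)$. The values of $\omega$ sum to zero, so
\[
\E[\omega(t_j)\,|\,t_1,\dots,t_{j-1}]=-\frac{\Sigma_{j-1}}{p-j+1}.
\]
Hoeffding's inequality for sampling without replacement gives $\|\Sigma_j\|_{L^6}=O(\sqrt k)$. Subtracting the conditional means from $\sum_jb_j\omega(t_j)$ leaves a martingale with increments at most $2|b_j|$, whose $L^6$ norm is $O(1)$ by Azuma's inequality. The subtracted part has $L^6$ norm $O(\|b\|_1\sqrt k/(p-k))=O(k/p)$. Thus $\E U_1^3=O(1)$.

It follows that $F(U_1,Z_1)$ is uniformly integrable in all cases. Clip $F$ to $[-B,B]$. The clipped empirical mean converges in probability to its expectation under $(U,Z)$, by Hoeffding's inequality given a regular $\beta$ and by convergence in law. The remainder has arbitrarily small $L^1$ norm for large $B$, which completes the proof.

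\end{document}
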